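\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cG}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tphi}{\widetilde\varphi}
\newcommand{\pf}[1]{\medskip\noindent{\bf #1}}
\newcommand{\bx}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\Large\bf Occupation Time Limits of Branching Particle Systems\\[.2cm]
for Every Growth Rate of the Density}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.} {\small
We consider the $(d,\alpha,\beta)$-branching particle system with Poisson initial intensity $H_T\mu$. Bojdecki, Gorostiza and Talarczyk found its occupation time limits, for Lebesgue measure and for finite $\mu$, when $H_T$ grows fast enough. We find the limits for every $H_T\to\infty$. In low dimensions their growth conditions are necessary. At the threshold a different continuous process appears, and below it the limit is stable with a dimension-dependent index smaller than $1+\beta$. In critical and high dimensions no growth condition is needed. We also settle the question of functional convergence for Lebesgue measure and $\beta<1$. Convergence in Skorokhod's $M_1$ topology holds in the critical dimension, and in high dimensions it holds exactly for an explicit class of test functions. The results on the density extend to intensities $dx/(1+|x|^\gamma)$, apart from two borderline cases. One of our estimates proves the conjectured almost sure local extinction for $d<\alpha/\beta+\gamma$.}

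\section{Introduction}

In the $(d,\alpha,\beta)$-branching particle system, $0<\alpha\le2$, $0<\beta\le1$, particles in $\R^d$ follow independent isotropic $\alpha$-stable motions with generator $\Delta_\alpha=-(-\Delta)^{\alpha/2}$. At rate $V>0$ each particle is replaced by a random number of offspring, with generating function
\begin{equation}\label{gf}
s+\frac{(1-s)^{1+\beta}}{1+\beta}.
\end{equation}
The initial configuration is Poisson with intensity $H\mu$, where $H=H_T$. If $N_t$ is the counting measure of the particles at time $t$, the occupation time and its rescaled fluctuation are
\[
O(t)=\int_0^tN_s\,ds,\qquad X_T(t)=\frac{O(Tt)-EO(Tt)}{F_T}.
\]
We consider three kinds of measures $\mu$, labelled by a parameter $\gamma\in[0,d]$:
\begin{itemize}
\item $\gamma=0$: $\mu=\mu_0=\lambda$, Lebesgue measure;
\item $0<\gamma<d$: $\mu(dx)=\mu_\gamma(dx)=dx/(1+|x|^\gamma)$;
\item $\gamma=d$: $\mu$ is any nonzero finite measure.
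\end{itemize}
The dimension is called \emph{low}, \emph{critical} or \emph{high} according as $\beta d+\max(\gamma,\alpha)$ is smaller than, equal to, or larger than $\alpha(2+\beta)$. So the critical dimension is $\alpha(1+\beta)/\beta$ for Lebesgue measure and $\alpha(2+\beta)/(1+\beta)$ for finite measures.

Bojdecki, Gorostiza and Talarczyk studied Lebesgue and finite measures in \cite{HD}, after the papers \cite{LRD,LD} on $H\equiv1$, and they studied $\mu_\gamma$ in \cite{IH}. We recall their results, with the numbering of the arXiv versions. In (K1) and (K2), $H\to\infty$.

\smallskip\noindent
(K1) In low dimensions, suppose that
\begin{gather}
T^{1-\beta(d-\gamma)/\alpha}H^{-\beta}\to0,\label{old}\\
F_T^{1+\beta}=HT^{2+\beta-(\beta d+\gamma)/\alpha}.\label{oldF}
\end{gather}
Then $X_T\Rightarrow_C\lambda\xi$, where $\xi$ is a nondegenerate self-similar $(1+\beta)$-stable process (\cite[Theorems 2.2(a), 2.7(a)]{HD}, \cite[Theorem 2.1(a)]{IH}).

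\smallskip\noindent
(K2) Let $\gamma>\alpha$. In the critical dimension, if \eqref{old} holds and $F_T^{1+\beta}=H\log T$, then $X_T(1)$ converges in law to $\lambda\eta$. Here $\eta$ is a $(1+\beta)$-stable variable whose law does not depend on the choice of $H_T$. In high dimensions $X_T(1)$ converges if $TH^{-\beta}\to0$ and $F_T^{1+\beta}=H$. The limit processes are constant for $t>0$ (\cite[Theorem 2.7(b),(c)]{HD}, \cite[Theorems 2.5(b), 2.6(c)]{IH}; for $\gamma<d$ the critical case allows an extra logarithm in \eqref{old}).

\smallskip\noindent
(K3) Let $\mu=\lambda$, $\beta<1$, and $H\equiv1$ or $H\to\infty$. Take $F_T^{1+\beta}=HT\log T$ in the critical dimension and $F_T^{1+\beta}=HT$ in high dimensions. Then $X_T\Rightarrow_fX$, where $X$ is an $\cS'$-valued $(1+\beta)$-stable L\'evy process (\cite[Theorem 2.2]{LD}, \cite[Theorem 2.2(b),(c)]{HD}). For $\beta=1$ functional convergence is proved in \cite{HD}.

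\smallskip
Our first aim is to remove the growth conditions on $H$. Condition \eqref{old} is a restriction only if
\begin{equation}\label{ext}
\beta(d-\gamma)<\alpha .
\end{equation}
In that case it says that $T/L\to0$, where $L$ is defined by $HL^{(d-\gamma)/\alpha}=L^{1/\beta}$. This scale has a simple meaning. About $HL^{(d-\gamma)/\alpha}$ ancestors start within distance $L^{1/\alpha}$ of the origin, and the family of each survives to time $L$ with probability of order $L^{-1/\beta}$. We show that in low dimensions there are three regimes, $T\ll L$, $T\asymp L$ and $T\gg L$, with three different limits. In the last regime the limit is stable with an index that depends on the dimension; in particular it is not Gaussian even for binary branching. In the critical dimension it suffices to replace $\log T$ by $\log(T\wedge L)$. In high dimensions the growth condition can be dropped.

Our second aim is functional convergence in (K3). The processes $X_T$ are continuous and $X$ has jumps, so $J_1$ convergence is impossible. It is asked in \cite{LD} whether tightness holds in the $M_1$ topology or in the $S$ topology. We answer both questions. For $M_1$ the answers in the critical and the high dimensions are different.

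The regime $T\gg L$ requires a bound on the total occupation time. This bound also proves the conjecture of \cite{IH} that \eqref{ext} implies almost sure local extinction, which is established there for $\alpha=2$. It gives as well the finiteness of the total occupation time of the superprocess for $d<\alpha/\beta$, conjectured by Iscoe \cite{Is} and recorded as open in \cite{IH}. We know of no later work that resolves these questions.

For the two classes of measures in \cite{HD}, our results, together with those of \cite{HD}, cover all $d,\alpha,\beta$ and all $H_T\to\infty$. In the larger family of \cite{IH} we leave aside the growth conditions in two logarithmic borderline cases: the infinite measure $dx/(1+|x|^d)$, and $\gamma=\alpha$ in the critical dimension.

We write $\cS=\cS(\R^d)$ for the Schwartz space, $\cS'$ for its dual, and $\lambda(\varphi)=\int\varphi\,dx$. As in \cite{HD}, $\Rightarrow_C$ and $\Rightarrow_{C,\varepsilon}$ denote convergence in law in $C([0,\tau],\cS')$ and in $C([\varepsilon,\tau],\cS')$ for all $0<\varepsilon<\tau$, and $\Rightarrow_f$ denotes convergence of finite-dimensional distributions. The stable transition density and semigroup are $p_t$ and $\cT_t$. We put $G_t=\int_0^t\cT_s\,ds$, $G=G_\infty$ and $c=V/(1+\beta)$. The constants $C$ may depend on the model, the test functions, $\varepsilon$ and $\tau$.

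\section{Results}

We first introduce the process that appears at the threshold. Let $\nu(dx)=|x|^{-\gamma}dx$ if $\gamma<d$, and $\nu=\mu(\R^d)\delta_0$ if $\gamma=d$. Put
\[
\rho_s=p_s*\nu,\qquad \cG f(x,s)=\int_s^\infty\cT_{t-s}f(\cdot,t)(x)\,dt .
\]
Under \eqref{ext} we define
\begin{equation}\label{L}
L=H^\ell,\qquad \ell=\frac{\alpha\beta}{\alpha-\beta(d-\gamma)} .
\end{equation}

\begin{proposition}\label{P}
Assume \eqref{ext} and low dimension. For $\theta_1,\dots,\theta_n\ge0$ and $t_1,\dots,t_n\ge0$ let $w(x,s)=\sum_j\theta_j\int_0^{(t_j-s)^+}p_t(x)\,dt$. The equation
\begin{equation}\label{lim}
u+c\,\cG(u^{1+\beta})=w,\qquad 0\le u\le w,
\end{equation}
has a unique solution, up to null sets. There is a continuous centered process $\Lambda$ such that
\begin{equation}\label{Lam}
\log E\exp\Big\{-\sum_j\theta_j\Lambda(t_j)\Big\}=c\int_0^\infty\!\!\int_{\R^d}\rho_s(x)\,u(x,s)^{1+\beta}\,dx\,ds .
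\end{equation}
For $t>0$ the variable $\Lambda(t)$ is neither constant nor $(1+\beta)$-stable.
\end{proposition}

We begin with low dimensions. If \eqref{ext} fails, (K1) already covers every $H\to\infty$.

\begin{theorem}\label{Tlow}
Assume \eqref{ext}, low dimension and $H\to\infty$. Let
\begin{equation}\label{kappa}
\kappa=\frac{\alpha-\beta(d-\gamma)}{\alpha(1+\beta)-\beta d}\in(0,1+\beta),\qquad F=H^{1/\kappa}=L^{1+1/\beta-d/\alpha}.
\end{equation}
(a) With the norming \eqref{oldF}, the conclusion of (K1) holds if and only if $T/L\to0$.

\noindent
(b) If $T/L\to t_0\in(0,\infty)$ and $F_T=F$, then $X_T\Rightarrow_C\lambda\Lambda(t_0\,\cdot)$.

\noindent
(c) Suppose $T/L\to\infty$. Let $t_*=0$, $1$ or $\infty$ according as $\gamma<\alpha$, $\gamma=\alpha$ or $\gamma>\alpha$. Then
\[
F^{-1}\big(O(T\,\cdot)-EO(t_*L)\big)\Rightarrow_{C,\varepsilon}\lambda\Theta ,
\]
where $\Theta$ is a $\kappa$-stable random variable. For $\theta>0$,
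\begin{equation}\label{Theta}
\log Ee^{-\theta\Theta}=\begin{cases}
-K\theta^\kappa,&\gamma<\alpha\quad(\kappa<1),\\
\ell\rho_1(0)\,\theta\log\theta+K'\theta,&\gamma=\alpha\quad(\kappa=1),\\
K\theta^\kappa,&\gamma>\alpha\quad(\kappa>1),
\end{cases}
\end{equation}
with constants $K>0$ and $K'\in\R$. If $\gamma>\alpha$ and $F_T=F$, then also $X_T\Rightarrow_{C,\varepsilon}\lambda\Theta$.
\end{theorem}

\begin{remark}\rm
(a) Every sequence $T\to\infty$ has a subsequence along which $T/L$ converges in $[0,\infty]$. So the three regimes describe all densities.

\noindent
(b) Equation \eqref{lim} is the log-Laplace equation for the local time at the origin of the $(d,\alpha,\beta)$-superprocess started from $\nu$. Thus $\Lambda$ is a centered version of that local time. We do not use this interpretation. The rescaling behind it is classical \cite{DF}, and it underlies the ergodic theorem of \cite{Ta}. For $\alpha=2$, $\beta=1$, see \cite{LZ} for lattice approximations of the local time and \cite{Ho} for its renormalization at an initial atom.

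\noindent
(c) For finite $\mu$, $\alpha=2$ and $\beta=1$ we get $\kappa=2/(4-d)$. This agrees with the tail exponent found in \cite{AHJ} for the local time of branching random walk.
\end{remark}

Next we consider critical and high dimensions with $\gamma>\alpha$. This includes every finite $\mu$ in those dimensions. Note that \eqref{ext} holds in the critical case.

\begin{theorem}\label{Thigh}
Let $\gamma>\alpha$, and let $H\to\infty$ at an arbitrary rate.

\noindent
(a) In the critical dimension, if $F_T^{1+\beta}=H\log(T\wedge L)$, then $X_T\Rightarrow_{C,\varepsilon}\lambda\eta$, with $\eta$ as in (K2).

\noindent
(b) In high dimensions, if $F_T^{1+\beta}=H$, then $X_T\Rightarrow_{C,\varepsilon}X$, where $X$ is the $\cS'$-valued random variable determined by
\begin{equation}\label{Xhigh}
\log Ee^{-\la X,\varphi\ra}=\int_0^\infty\big\la\mu\cT_s,\ c(G\varphi)^{1+\beta}+\one_{\{\beta=1\}}\varphi G\varphi\big\ra\,ds,\qquad 0\le\varphi\in\cS .
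\end{equation}
\end{theorem}

For finite $\mu$ the critical norming is $F_T^{1+\beta}=H\log(T\wedge H^\beta)$. For $\gamma<d$ the functional convergence is new even under the conditions of \cite{IH}.

We now turn to Lebesgue measure. The $M_1$ topology on $D([0,\tau],\cS')$ is that of Ledger \cite{Le}, and the $S$ topology on $D([0,\tau],\R)$ is that of Jakubowski \cite{Ja}.

\begin{theorem}\label{TM}
Consider the setting of (K3), and let $\tau>0$.

\noindent
(a) If $d=\alpha(1+\beta)/\beta$, then $X_T$ converges in law to $X$ in $D([0,\tau],\cS')$ with the $M_1$ topology.

\noindent
(b) If $d>\alpha(1+\beta)/\beta$ and $\varphi\in\cS$, then $\la X_T,\varphi\ra$ converges in law to $\la X,\varphi\ra$ in the $M_1$ topology of $D([0,\tau],\R)$ if and only if
\begin{equation}\label{sign}
\text{for each $x\in\R^d$, the function $t\mapsto\cT_t\varphi(x)$ does not take both signs.}
\end{equation}
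In the $S$ topology this convergence holds for every $\varphi\in\cS$.
\end{theorem}

\begin{remark}\rm
We have $\cT_0\varphi=\varphi$ and $t^{d/\alpha}\cT_t\varphi(x)\to p_1(0)\lambda(\varphi)$ as $t\to\infty$. So if $\lambda(\varphi)\ne0$, condition \eqref{sign} holds exactly when $\varphi$ has one sign. In particular, $\cS'$-valued $M_1$ convergence fails in every high dimension. Similar sign conditions govern the $M_1$ convergence of heavy-tailed moving averages, for which the $S$ topology also provides a remedy \cite{AT,BJL}.
\end{remark}

Finally, we state the extinction result. Here $\mu_\gamma$ is taken literally for every $\gamma>0$. The $(d,\alpha,\beta)$-superprocess $Y$ started from $\mu$ satisfies
\begin{equation}\label{super}
E\exp\Big\{-\int_0^t\la Y_s,\varphi\ra ds\Big\}=e^{-\la\mu,U_t\ra},\qquad U_t=\int_0^t\cT_{t-s}(\varphi-cU_s^{1+\beta})\,ds,\qquad\varphi\ge0.
\end{equation}

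\begin{theorem}\label{Text}
Let $\gamma\ge0$ and $d<\alpha/\beta+\gamma$, and let $B$ be a bounded Borel set.

\noindent
(a) For the particle system with initial intensity $\mu_\gamma$, almost surely $N_t(B)=0$ for all large $t$.

\noindent
(b) For the superprocess started from $\mu_\gamma$, almost surely $\int_0^\infty Y_t(B)\,dt<\infty$.
\end{theorem}

\section{Proofs}

\noindent{\bf General scheme}

\medskip
Every function in $\cS$ is a difference of two nonnegative functions in $\cS$. By Mitoma's theorem \cite{Mi}, tightness of continuous $\cS'$-valued processes can be checked one test function at a time. So, except in the proof of Theorem \ref{TM}, we take $\varphi\ge0$.

Let $N^x$ be the system started from one particle at $x$. Let $f(x,s)$ be a finite sum of terms $\varphi(x)\one_I(s)$, with $I$ a bounded interval, and put
\[
v(x,s)=1-E\exp\Big\{-\int_s^\infty\la N^x_{t-s},f(\cdot,t)\ra\,dt\Big\}.
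\]
As in \cite{LRD,LD,HD}, our starting point is the standard pair of identities
\begin{gather}
v+\cG(fv+cv^{1+\beta})=\cG f,\qquad 0\le v\le\cG f,\label{v}\\
\log E\exp\Big\{-\int_0^\infty\la N_s-EN_s,f(\cdot,s)\ra ds\Big\}=H\int_0^\infty\big\la\mu\cT_s,(fv+cv^{1+\beta})(\cdot,s)\big\ra\,ds.\label{lap}
\end{gather}
In the regimes $T\asymp L$ and $T\gg L$ one can no longer replace $v$ by $\cG f$, and we keep the nonlinear term in the limit.

We use two elementary facts. First, centered random vectors $Y_n$ converge in law if their Laplace transforms converge to finite limits on the nonnegative orthant. Indeed, $E|Y_n^j|=2E(Y_n^j)^-\le2Ee^{-Y_n^j}$ gives tightness, boundedness at $2\theta$ gives uniform integrability at $\theta$, and a law is determined by its Laplace transform on an open set. Second, if $E\Delta=0$, then
\begin{equation}\label{tail}
P(|\Delta|\ge1/\theta)\le6\log Ee^{-\theta\Delta},\qquad\theta>0 .
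\end{equation}
This holds because $e^{-x}-1+x$ is nonnegative and is at least $e^{-1}$ for $|x|\ge1$, while $e^y-1\le2y$ on $[0,1]$.

A bound on Laplace transforms also controls the downward modulus
\[
\omega^-(Y,\delta)=\sup_{0\le t-s\le\delta}\,(Y(s)-Y(t)).
\]

\begin{lemma}\label{chain}
Let $Y$ be a continuous process on a compact interval. Suppose that for some $0<\zeta\le C$,
\[
\log Ee^{-\theta(Y(t)-Y(s))}\le\zeta(1+\theta^2)(t-s)\qquad\text{for all }s<t,\ \theta>0.
\]
Then $E\omega^-(Y,\delta)\le C\zeta^{1/2}\delta^{1/4}$.
\end{lemma}

\noindent{\bf Proof.} We may work on $[0,1]$. The choice $\theta=(\zeta(t-s))^{-1/2}$ gives $E((Y(s)-Y(t))^+)^4\le C\zeta^2(t-s)^2$. Let $D_j$ be the largest value of $(Y(s)-Y(t))^+$ over the $2^j$ dyadic cells $[s,t]$ of generation $j$. Then $ED_j\le C\zeta^{1/2}2^{-j/4}$. An interval with dyadic endpoints and length at most $2^{-n}$ can be partitioned using at most two cells of each generation $j\ge n$. Hence $\omega^-(Y,2^{-n})\le2\sum_{j\ge n}D_j$. \bx

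For $L\ge1$ define
\[
\tphi_L(x)=L^{d/\alpha}\varphi(L^{1/\alpha}x),\qquad \mu^L(A)=L^{-(d-\gamma)/\alpha}\mu(L^{1/\alpha}A),\qquad\rho^L_s=p_s*\mu^L .
\]
Thus $\rho_s^1$ is the density of $\mu\cT_s$. By self-similarity, $\|p_s\|_q=Cs^{-(d/\alpha)(1-1/q)}$ and $\rho_s(0)=\rho_1(0)s^{-\gamma/\alpha}$. If $r=\infty$ or $d/r<\gamma$, then
\begin{equation}\label{rho}
\|\rho^L_s\|_r\le\|\rho_s\|_r=Cs^{-(\gamma-d/r)/\alpha},\qquad\lim_{L\to\infty}\|\rho^L_s-\rho_s\|_r=0 .
\end{equation}
For $\gamma=0$ this is trivial. For finite $\mu$ it follows from Minkowski's inequality and the continuity of translations of $p_s$ in $L^r$. For $0<\gamma<d$, the density $(L^{-\gamma/\alpha}+|x|^\gamma)^{-1}$ of $\mu^L$ increases to $|x|^{-\gamma}$. It converges in $L^1$ on the unit ball and in $L^r$ outside it, so Young's inequality applies.

\pf{Proof of Proposition \ref{P} and Theorem \ref{Tlow}(b).}
Put $Z_L(t)=F^{-1}(O(Lt)-EO(Lt))$. We prove that
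\begin{equation}\label{Z}
Z_L\Rightarrow_C\lambda\Lambda\qquad\text{as }H\to\infty .
\end{equation}
This implies (b), since $X_T(t)=Z_L(tT/L)$.

\emph{Choice of exponents.} If $\gamma<\alpha$, let $r=\infty$. Otherwise choose $r$ with $d/r$ slightly larger than $\gamma-\alpha$. Define $q\in[1+\beta,\infty)$ by $1/r+(1+\beta)/q=1$. Since the dimension is low,
\[
a:=\frac d\alpha\Big(1-\frac1q\Big)=\frac{\beta d+d/r}{\alpha(1+\beta)}<1,\qquad b:=\frac{\gamma-d/r}{\alpha}\in[0,1).
\]
For $h_1,h_2\ge0$ and $0<s\le\tau$, the H\"older and Young inequalities give
\begin{align}
\int\rho^L_s\,h_1^\beta h_2\,dx&\le Cs^{-b}\|h_1\|_q^\beta\|h_2\|_q,\label{H1}\\
\|\cT_s(h_1^\beta h_2)\|_q&\le Cs^{-\beta d/(\alpha q)}\|h_1\|_q^\beta\|h_2\|_q\le Cs^{-a}\|h_1\|_q^\beta\|h_2\|_q .\label{H2}
\end{align}
Moreover,
\begin{equation}\label{eps}
\big\|(L^{-1/\beta}\tphi_L)^{1/\beta}\big\|_q^\beta=CL^{-1/\beta+(d/\alpha)(1-\beta/q)}\to0,
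\end{equation}
because $\frac{\beta d}{\alpha}(1-\frac\beta q)=\frac{\beta d}\alpha(1-\beta)+\beta^2a<(1+\beta)(1-\beta)+\beta^2=1$.

\emph{Finite-dimensional distributions.} Take $f(x,s)=F^{-1}\sum_j\varphi_j(x)\one_{[0,Lt_j]}(s)$ with all $t_j\le\tau$. Put
\[
u_L(x,s)=L^{1/\beta}v(L^{1/\alpha}x,Ls),\qquad g_L=\sum_j(\widetilde{\varphi_j})_L\otimes\one_{[0,t_j]},\qquad w_L=\cG g_L .
\]
By \eqref{L} and \eqref{kappa}, the identities \eqref{v} and \eqref{lap} become
\begin{gather}
u_L+\cG\big(L^{-1/\beta}g_Lu_L+cu_L^{1+\beta}\big)=w_L,\qquad0\le u_L\le w_L,\label{uL}\\
\log E\exp\Big\{-\sum_j\la Z_L(t_j),\varphi_j\ra\Big\}=\int_0^\tau\!\!\int\rho^L_s\big(L^{-1/\beta}g_Lu_L+cu_L^{1+\beta}\big)\,dx\,ds .\label{lapL}
\end{gather}
Let $w$ be as in Proposition \ref{P}, with $\theta_j=\lambda(\varphi_j)$. The norm $\|p_t*\tphi_L-\lambda(\varphi)p_t\|_q$ tends to zero and is at most $Ct^{-a}$. Therefore $\sup_s\|w_L(\cdot,s)-w(\cdot,s)\|_q\to0$, and $\|w_L(\cdot,s)\|_q\le C$. By \eqref{H1}--\eqref{eps}, the contribution of $L^{-1/\beta}g_Lu_L$ tends to zero in \eqref{lapL}, and also in \eqref{uL} in $L^q$, uniformly in $s$.

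Let $D(s)=\|u_L(\cdot,s)-u_{L'}(\cdot,s)\|_q$. Since $|u_L^{1+\beta}-u_{L'}^{1+\beta}|\le2(w_L+w_{L'})^\beta|u_L-u_{L'}|$, inequality \eqref{H2} yields
\[
D(s)\le o(1)+C\int_s^\tau(t-s)^{-a}D(t)\,dt\qquad\text{as }L,L'\to\infty .
\]
Multiply by $e^{-k(\tau-s)}$, where $k$ is so large that $C\int_0^\infty t^{-a}e^{-kt}dt\le1/2$, and take the supremum over $s$. We get $\sup_sD(s)\to0$. So $u_L$ converges in $L^q$, uniformly in $s$, and its limit $u$ solves \eqref{lim}. The same argument proves uniqueness. By \eqref{rho} and dominated convergence, \eqref{lapL} tends to the right-hand side of \eqref{Lam}. This limit depends on $\varphi_j$ only through $\lambda(\varphi_j)$. Hence $Z_L\Rightarrow_f\lambda\Lambda$ for a process $\Lambda$ satisfying \eqref{Lam}.

\emph{Tightness.} Let $0\le t_1<t_2\le\tau$, $\Gamma=t_2^{1-b}-t_1^{1-b}$ and $\Delta=\la Z_L(t_2)-Z_L(t_1),\varphi\ra$. Note that $t_2-t_1\le C\Gamma$. Apply \eqref{uL} and \eqref{lapL} with $g_L=\theta\tphi_L\otimes\one_{[t_1,t_2]}$. For $s\le t_2$,
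\[
\|w_L(\cdot,s)\|_q\le C\theta k(s),\qquad k(s):=\int_{s\vee t_1}^{t_2}(t-s)^{-a}dt\le C(t_2-t_1)^{1-a}.
\]
Also $\int_0^{t_2}s^{-b}k(s)\,ds=C\int_{t_1}^{t_2}t^{1-a-b}dt\le C\Gamma$. Thus, by \eqref{H1} and \eqref{eps},
\[
\log Ee^{-\theta\Delta}\le C\theta^2\int_{t_1}^{t_2}s^{-b}k(s)\,ds+C\theta^{1+\beta}\int_0^{t_2}s^{-b}k(s)^{1+\beta}ds\le C(\theta^2+\theta^{1+\beta})\Gamma^{1+\beta(1-a)}.
\]
By \eqref{tail}, $P(|\Delta|\ge\delta)\le C\delta^{-2}\Gamma^{1+\beta(1-a)}$ for $0<\delta\le1$. Kolmogorov's chaining argument in the time variable $t^{1-b}$ gives tightness. This proves \eqref{Z} and the continuity of $\Lambda$.

\emph{The law of $\Lambda(t)$.} Let $w$ correspond to $n=1$, $\theta_1=1$, $t_1=t>0$, and let $u^\theta$ solve \eqref{lim} with right-hand side $\theta w$. By \eqref{H2}, $\sup_s\|(\theta w-u^\theta)(\cdot,s)\|_q\le C\theta^{1+\beta}$. Therefore
\[
\theta^{-1-\beta}\log Ee^{-\theta\Lambda(t)}\to c\iint\rho_sw^{1+\beta}\,dx\,ds\in(0,\infty)\qquad\text{as }\theta\to0.
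\]
So $\Lambda(t)$ is centered and not constant. Equation \eqref{lim} rules out $u^\theta=\theta w$, so for each $\theta>0$ the left-hand side is strictly smaller than its limit. For a centered $(1+\beta)$-stable variable with finite Laplace transform it would not depend on $\theta$. \bx

The next lemma controls the contribution of distant ancestors. Testing a nonlinear equation against a power weight is a standard device; see \cite{BV} for fractional diffusion. Write $[x]=(1+|x|^2)^{1/2}$.

\begin{lemma}\label{weight}
Assume $\gamma<d$ and \eqref{ext}, and let $0\le\varphi\in\cS$. There are $m\ge0$, with $m+(1+\beta)\gamma>\beta d$, and $C<\infty$ with the following property. Suppose that $L\ge1$, that $U_t\ge0$ is nondecreasing in $t$, and that
\[
U_t=\int_0^t\cT_{t-s}(h_s-cU_s^{1+\beta})\,ds\qquad\text{with }0\le h_s\le\tphi_L .
\]
Then $\int U_\infty^{1+\beta}[x]^m\,dx\le C$. Consequently,
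\begin{equation}\label{far}
\int_{|x|>R}U_\infty(x)|x|^{-\gamma}dx\to0\quad\text{as }R\to\infty,\text{ uniformly in }L\text{ and }U .
\end{equation}
\end{lemma}

\noindent{\bf Proof.} Put $m_0=\beta d-(1+\beta)\gamma$. If $m_0<0$, take $m=0$. If $m_0\ge0$, then \eqref{ext} gives $m_0<\alpha$ and $m_0+d<\alpha(1+\beta)/\beta$. In this case choose $m$ and $\alpha'$ such that
\begin{equation}\label{m}
m_0<m<\alpha'<\alpha,\qquad m+d<\alpha'(1+\beta)/\beta .
\end{equation}
Let $\phi(x)=[x]^m$, and suppose first that $m>0$. By concavity, and since $(1+z^2)^{m/2}\le1+\min(z^2,z^m)\le1+z^{\alpha'}$ for $z\ge0$,
\[
\tfrac12\phi(x)\le\tfrac12\big(\phi(x+y)+\phi(x-y)\big)\le([x]^2+|y|^2)^{m/2}\le\phi(x)\big(1+|y|^{\alpha'}[x]^{-\alpha'}\big).
\]
The density $p_s$ is symmetric and has a finite moment of order $\alpha'$. Hence
\begin{equation}\label{phi}
\tfrac12\phi\le\cT_s\phi\le\phi+C\phi\,[x]^{-\alpha'},\qquad0\le s\le1 .
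\end{equation}
The equation and the monotonicity of $U$ give
\[
U_t+c\int_0^1\cT_s(U_t^{1+\beta})\,ds\le U_{t+1}+c\int_0^1\cT_{1-s}(U_{t+s}^{1+\beta})\,ds\le\cT_1U_t+G_1\tphi_L .
\]
Integrate this against $\phi$. All the integrals are finite, because $U_t\le G_t\tphi_L$. Also $\int\tphi_L\phi\le\int\varphi\phi$. With $W=\int U_t^{1+\beta}\phi\,dx$, we obtain from \eqref{phi} and H\"older's inequality
\[
\frac c2W\le\int U_t(\cT_1\phi-\phi)\,dx+C\le CW^{1/(1+\beta)}\Big(\int[x]^{m-\alpha'(1+\beta)/\beta}dx\Big)^{\beta/(1+\beta)}+C .
\]
The last integral is finite by \eqref{m}, so $W\le C$. If $m=0$, then $\cT_s\phi=\phi$ and the same computation gives $W\le C$ at once. Now let $t\to\infty$.

By H\"older's inequality, the integral in \eqref{far} is at most
\[
C\Big(\int_{|x|>R}|x|^{-(m+(1+\beta)\gamma)/\beta}dx\Big)^{\beta/(1+\beta)},
\]
and this tends to zero. \bx

\pf{Proof of Theorem \ref{Tlow}(c).}
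We first show that little occupation time accumulates after time $RL$:
\begin{equation}\label{late}
\lim_{R\to\infty}\sup_{H\ge1}E\big(1-e^{-Q_R}\big)=0,\qquad\text{where }Q_R=\frac1F\int_{RL}^\infty\la N_s,\varphi\ra\,ds .
\end{equation}
Let
\begin{equation}\label{U}
U_t(x)=L^{1/\beta}\Big(1-E\exp\Big\{-\frac1F\int_0^{Lt}\la N_s^{L^{1/\alpha}x},\varphi\ra\,ds\Big\}\Big).
\end{equation}
By \eqref{uL}, this function satisfies the equation in Lemma \ref{weight}, with $h_s=\tphi_L(1-L^{-1/\beta}U_s)$. The probability $P_t$ that a family is alive at time $t$ solves $P'=-cP^{1+\beta}$, so $P_t=(1+c\beta t)^{-1/\beta}$. A family contributes to $Q_R$ only if it is alive at time $RL$. The Poisson formula therefore gives
\[
-\log Ee^{-Q_R}\le\int\min\big\{U_\infty(x),(c\beta R)^{-1/\beta}\big\}\,\mu^L(dx).
\]
For finite $\mu$ this is at most $\mu(\R^d)(c\beta R)^{-1/\beta}$. For $\gamma<d$ use $\mu^L\le\nu$, bound the integrand by $(c\beta R)^{-1/\beta}$ on a large ball, and apply \eqref{far} outside the ball. This proves \eqref{late}.

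Next, by scaling and by \eqref{rho} with $r=\infty$,
\begin{equation}\label{mean}
\frac1FE\la O(t_2L)-O(t_1L),\varphi\ra=\int_{t_1}^{t_2}\!\!\int\rho^L_s\tphi_L\,dx\,ds\to\lambda(\varphi)\rho_1(0)\int_{t_1}^{t_2}s^{-\gamma/\alpha}ds
\end{equation}
whenever $0\le t_1<t_2\le\infty$ and the last integral is finite. The inner integral is at most $Cs^{-\gamma/\alpha}$. Together with \eqref{Z}, this shows that, jointly for finitely many $R>0$,
\[
F^{-1}\big(O(RL)-EO(t_*L)\big)\to\lambda\Theta_R\ \text{ in law},\qquad\Theta_R=\Lambda(R)+\rho_1(0)\int_{t_*}^Rs^{-\gamma/\alpha}ds .
\]
The process $\Theta_R$ is nondecreasing in $R$, because $O$ is. By \eqref{late}, its limit $\Theta$ is almost surely finite.

Fix $R$. For large $T$ we have $T\varepsilon\ge RL$, and then
\[
0\le F^{-1}\la O(Tt)-O(RL),\varphi\ra\le Q_R\qquad\text{for all }t\in[\varepsilon,\infty].
\]
Letting first $T\to\infty$ and then $R\to\infty$, we obtain the asserted convergence from \eqref{late}. We also obtain
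\begin{equation}\label{total}
F^{-1}\la O(\infty)-EO(t_*L),\varphi\ra\to\lambda(\varphi)\Theta\quad\text{in law, as }H\to\infty .
\end{equation}
If $\gamma>\alpha$, then $F^{-1}E\la O(\infty)-O(T\varepsilon),\varphi\ra\le C(T/L)^{1-\gamma/\alpha}\to0$. This gives the assertion on $X_T$.

It remains to identify $\psi(\theta)=\log Ee^{-\theta\Theta}$. This function is finite and continuous, since $\Theta\ge\Theta_1$. The superposition of $k$ independent systems of density $H$ is a system of density $kH$, whose scales are $k^\ell L$ and $k^{1/\kappa}F$. By \eqref{total} and \eqref{mean}, the sum of $k$ independent copies of $\Theta$ therefore has the law of
\[
k^{1/\kappa}\Theta\quad\text{if }\gamma\ne\alpha,\qquad\qquad k\Theta+\ell\rho_1(0)\,k\log k\quad\text{if }\gamma=\alpha .
\]
In the first case $k\psi(\theta)=\psi(k^{1/\kappa}\theta)$ for every positive integer $k$, so $\psi(\theta)=\psi(1)\theta^\kappa$. In the second case $\psi(k\theta)=k\psi(\theta)+\ell\rho_1(0)k\theta\log k$, which gives the middle line of \eqref{Theta}.

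If $\gamma<\alpha$, then $\Theta\ge\Theta_1\ge0$ and $E\Theta_1>0$, so $\psi(1)<0$. If $\gamma>\alpha$, dominated convergence gives $\psi(1)=\lim_{R\to\infty}\log Ee^{-\Lambda(R)}$. The solution of \eqref{lim} with $n=1$ is nondecreasing in $t_1$, as a limit of the functions $u_L$. Hence $\psi(1)\ge\log Ee^{-\Lambda(1)}>0$. \bx

\pf{Proof of Theorem \ref{Tlow}(a).}
Sufficiency is (K1). For necessity, write the norming \eqref{oldF} as
\[
F_T=F\,(T/L)^h,\qquad h=\frac{2+\beta-(\beta d+\gamma)/\alpha}{1+\beta}.
\]
Low dimension gives $h>0$, and \eqref{ext} gives $h>1-\gamma/\alpha$. If $T/L\to t_0\in(0,\infty)$ along a sequence, then $X_T(1)$ converges along it to $t_0^{-h}\lambda\Lambda(t_0)$. By Proposition \ref{P} this limit is not $(1+\beta)$-stable. If $T/L\to\infty$ along a sequence, part (c) and the bound after \eqref{mean} give
\[
|\la X_T(1),\varphi\ra|\le(L/T)^h\Big(O_P(1)+C\int_1^{T/L}s^{-\gamma/\alpha}ds\Big)\to0
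\]
in probability, where $O_P(1)$ denotes a tight family. In both cases the conclusion of (K1) fails. \bx

\pf{Proof of Theorem \ref{Thigh}.}
We start with an estimate valid whenever $d>\alpha$, which will be used again in the next proof. Let $0\le t_1<t_2\le\tau$, and put
\[
\Delta=\la X_T(t_2)-X_T(t_1),\varphi\ra,\qquad w_0=\cG\big(\varphi\otimes\one_{[Tt_1,Tt_2]}\big).
\]
Recall that $G\varphi(x)\le C[x]^{\alpha-d}$ \cite[Lemma 5.3]{Is}. By \eqref{v}, \eqref{lap} and the boundedness of $G\varphi$,
\begin{equation}\label{inc}
\log Ee^{-\theta\Delta}\le\frac{C\theta^2H}{F_T^2}\int_{Tt_1}^{Tt_2}\la\mu\cT_s,\varphi\ra\,ds+\frac{c\,\theta^{1+\beta}H}{F_T^{1+\beta}}\int_0^\infty\la\mu\cT_s,w_0(\cdot,s)^{1+\beta}\ra\,ds .
\end{equation}
Minkowski's inequality in the time variable gives, for $T\ge2$,
\begin{equation}\label{w0}
\int_0^\infty\!\!\int w_0^{1+\beta}dx\,ds\le T(t_2-t_1)\int(G_{\tau T}\varphi)^{1+\beta}dx\le CT(t_2-t_1)\big(T^{1+\beta-\beta d/\alpha}+\log T\big).
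\end{equation}
For the second inequality, use the bound on $G\varphi$ in the region $|x|\le T^{1/\alpha}$. Outside this region use $(G\varphi)^\beta\le CT^{\beta(1-d/\alpha)}$ and $\int G_{\tau T}\varphi\,dx\le CT$.

\emph{The limit is constant in time.} Suppose $t_1\ge\varepsilon$. For $s\ge\varepsilon T/2$ we have $\rho^1_s\le CT^{-\gamma/\alpha}$, and we apply \eqref{w0}. For $s<\varepsilon T/2$ we have $w_0(\cdot,s)\le CT^{1-d/\alpha}$ and
\[
\la\mu\cT_s,w_0(\cdot,s)\ra=\int_{Tt_1}^{Tt_2}\la\mu\cT_t,\varphi\ra\,dt\le CT^{1-\gamma/\alpha}(t_2-t_1).
\]
So \eqref{inc} is at most $\zeta_T(1+\theta^2)(t_2-t_1)$, where
\[
\zeta_T=\frac{CH}{F_T^{1+\beta}}\Big(T^{2+\beta-(\beta d+\gamma)/\alpha}+T^{1-\gamma/\alpha}\log T\Big).
\]
In both (a) and (b), $\zeta_T\to0$. Apply Lemma \ref{chain} to $Y=\la X_T,\varphi\ra$ on $[\varepsilon,\tau]$. Since $Y$ is centered, $E|Y(\tau)-Y(\varepsilon)|\le2E\omega^-(Y,\tau)$. Hence
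\[
E\sup_{\varepsilon\le t\le\tau}|Y(t)-Y(\varepsilon)|\le E|Y(\tau)-Y(\varepsilon)|+E\omega^-(Y,\tau)\le C\zeta_T^{1/2}\to0 .
\]
It is therefore enough to find the limit of $X_T(1)$.

\emph{Proof of part (a).} In the critical dimension $1-\beta(d-\gamma)/\alpha=(1+\beta)(\gamma/\alpha-1)$, so $HL^{1-\gamma/\alpha}=H^{1/(1+\beta)}$. Let $T'=\min\{T,L/\log\log L\}$. Then $T'\to\infty$, $T'/L\to0$ and $\log T'\sim\log(T\wedge L)$. Applying (K2) along sequences of pairs $(T',H)$, we get $F_T^{-1}(O(T')-EO(T'))\to\lambda\eta$ in law. If $T'<T$, then $\log(T\wedge L)\sim\log L$ and
\[
\frac1{F_T}E\la O(T)-O(T'),\varphi\ra\le\frac{CH(T')^{1-\gamma/\alpha}}{F_T}\le\frac{C(\log\log L)^{\gamma/\alpha-1}}{(\log L)^{1/(1+\beta)}}\to0 .
\]
Thus $X_T(1)\to\lambda\eta$ in law.

\emph{Proof of part (b).} We first check that \eqref{Xhigh} is finite. Put $k=(d-\alpha)(1+\beta)$. High dimension means $d-k<\gamma-\alpha$, so we can choose $r$ with $(d-k)^+<d/r<\gamma-\alpha$. The functions $(G\varphi)^{1+\beta}$ and $\varphi G\varphi$ are bounded and belong to $L^{r/(r-1)}$. By \eqref{rho}, $\int_1^\infty\|\rho^1_s\|_r\,ds<\infty$. The integral over $s\le1$ is finite because $\mu$ is finite or has a density in $L^r$.

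Now let $\theta=1/F_T$, so that $H=\theta^{-1-\beta}$, and put
\[
y_t(x)=\theta^{-1}E\Big(1-\exp\Big\{-\theta\int_0^t\la N^x_s,\varphi\ra\,ds\Big\}\Big).
\]
By \eqref{lap},
\[
\log Ee^{-\la X_T(1),\varphi\ra}=\int_0^T\big\la\mu\cT_s,\ \theta^{1-\beta}\varphi\,y_{T-s}+c\,y_{T-s}^{1+\beta}\big\ra\,ds .
\]
The variable $\int_0^\infty\la N^x_s,\varphi\ra\,ds$ has finite mean $G\varphi(x)$. Hence $y_t\le G\varphi$, and $y_t\to G\varphi$ pointwise as $\theta\to0$ and $t\to\infty$, at any relative rate. Dominated convergence gives \eqref{Xhigh}. \bx

\pf{Proof of Theorem \ref{TM}.}
To simplify the notation we take $\tau=1$. Let $\|\cdot\|$ be the supremum norm on $[0,1]$, and let $\omega(Y,\delta)$ be the usual modulus of continuity. Put
\[
\omega_1(Y,\delta)=\sup_{t_1\le t\le t_2\le t_1+\delta}{\rm dist}\big(Y(t),[Y(t_1),Y(t_2)]\big),
\]
where the brackets denote the segment with the given endpoints. Suppose that the finite-dimensional distributions of $Y_T$ converge to those of a real L\'evy process. By Skorokhod's criterion (\cite{Sk}; see also \cite[Sections 11.6, 12.12]{Wh}), $M_1$ convergence then holds if and only if
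\begin{equation}\label{M1}
\lim_{\delta\to0}\limsup_{T\to\infty}P\big(\omega_1(Y_T,\delta)>\epsilon\big)=0\qquad\text{for all }\epsilon>0 .
\end{equation}

\emph{Reduction to the branching events.} Record each branching event by its time $s$, position $x$ and offspring number $k$. These triples form a point process with compensator $V\,ds\,N_s(dx)\,\pi(dk)$, where $\pi$ is the offspring law. By \eqref{gf}, $\pi$ has mean one and $\pi(k-1>y)\sim C_\beta y^{-1-\beta}$ as $y\to\infty$, with $C_\beta>0$. For $\psi\in L^1$ let
\[
M_t(\psi)=\sum_{s\le t}(k-1)\psi(x),
\]
where the sum is over the branching events. This is a martingale. For $\psi=\cT_z\varphi$, Dynkin's formula gives
\[
\la N_t,\psi\ra=\la N_0,\psi\ra+\int_0^t\la N_s,\Delta_\alpha\psi\ra\,ds+M_t(\psi)+M'_t(\psi).
\]
Here $M'(\psi)$ is the sum of the orthogonal martingales of the individual motions, so $EM'_t(\psi)^2=2Ht\int\psi(-\Delta_\alpha\psi)\,dx$. Use this identity at time $t-z$, integrate over $z\in[0,t]$, and recall that $\Delta_\alpha\cT_z\varphi=\partial_z\cT_z\varphi$. We obtain
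\[
\la O(t)-EO(t),\varphi\ra=\int_0^t\Big(\la N_0-H\lambda,\cT_z\varphi\ra+M'_{t-z}(\cT_z\varphi)+M_{t-z}(\cT_z\varphi)\Big)dz .
\]
By Plancherel's formula, $\int\cT_z\varphi\,(1-\Delta_\alpha)\cT_z\varphi\,dx\le C(1+z)^{-d/\alpha}$. Since $d>2\alpha$, the square root of this bound is integrable in $z$. By the Poisson variance formula and Doob's inequality, the supremum over $t\le T$ of the first two integrals has expectation at most $C\sqrt{HT}$. This is $o(F_T)$, as $\beta<1$. Thus
\begin{equation}\label{rep}
E\sup_{t\le1}\Big|\la X_T(t),\varphi\ra-\frac1{F_T}\int_0^{Tt}M_{Tt-z}(\cT_z\varphi)\,dz\Big|\to0 .
\end{equation}

Split $M(\psi)$ into the compensated sums of the terms with $|(k-1)\psi(x)|\le y$ and with $|(k-1)\psi(x)|>y$. Apply Doob's $L^2$ inequality to the first sum, and bound the second by its total variation. The tail estimate for $\pi$ gives
\[
E\sup_{t\le T}|M_t(\psi)|\le C\big(HT\|\psi\|_{1+\beta}^{1+\beta}\,y^{1-\beta}\big)^{1/2}+CHT\|\psi\|_{1+\beta}^{1+\beta}\,y^{-\beta}.
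\]
Choosing $y=(HT)^{1/(1+\beta)}\|\psi\|_{1+\beta}$, we get
\begin{equation}\label{max}
E\sup_{t\le T}|M_t(\psi)|\le C(HT)^{1/(1+\beta)}\|\psi\|_{1+\beta}.
\end{equation}

\emph{Proof of part (a).} If $\varphi\ge0$, then \eqref{inc} and \eqref{w0} with $\mu=\lambda$ give $\log Ee^{-\theta\Delta}\le C(1+\theta^2)(t_2-t_1)$. Since $\omega_1\le\omega^-$, Lemma \ref{chain} yields \eqref{M1} for $\la X_T,\varphi\ra$.

If $\lambda(\varphi)=0$, then $\cT_z\varphi=\int(p_z(\cdot-y)-p_z)\varphi(y)\,dy$. In the critical dimension this gives
\[
\|\cT_z\varphi\|_{1+\beta}\le C\min\{1,\|\nabla p_z\|_{1+\beta}\}\le C(1+z)^{-1-1/\alpha}.
\]
By \eqref{rep} and \eqref{max}, $E\|\la X_T,\varphi\ra\|\le o(1)+C(\log T)^{-1/(1+\beta)}\to0$.

Every $\varphi\in\cS$ is a multiple of a nonnegative function plus a function with zero integral. So $\la X_T,\varphi\ra$ converges in the $M_1$ topology for every $\varphi$. By \cite[Theorems 3.2, 3.3]{Le}, $M_1$ tightness of all these real processes, together with $X_T\Rightarrow_fX$, implies $M_1$ convergence in $D([0,1],\cS')$.

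\emph{Proof of part (b).} Write $Y_T=\la X_T,\varphi\ra$, let $R>1$, and let $B_R$ be the ball of radius $R$ about the origin. Call a branching event \emph{large} if $s\le T$, $x\in B_R$ and $k-1>F_T/R$. In the integral in \eqref{rep} we make two truncations.

First we replace $\cT_z\varphi$ by $\one_{\{z\le R\}}\one_{B_R}\cT_z\varphi$. By \eqref{max}, the expected supremum of the error is at most
\[
C\int_0^\infty\big\|\cT_z\varphi-\one_{\{z\le R\}}\one_{B_R}\cT_z\varphi\big\|_{1+\beta}\,dz .
\]
This tends to zero as $R\to\infty$, because $\|\cT_z\varphi\|_{1+\beta}\le C(1+z)^{-\beta d/(\alpha(1+\beta))}$ is integrable in high dimensions.

Then we discard the compensated sum of the terms with $k-1\le F_T/R$. By Doob's inequality, for large $T$ the expected supremum of this error is at most
\[
CF_T^{-1}\big(HT(F_T/R)^{1-\beta}\big)^{1/2}\int_0^\infty\|\cT_z\varphi\|_2\,dz\le CR^{-(1-\beta)/2}.
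\]

What remains is $J_T-A_T$. If $(s_i,x_i,k_i)$ are the large events, then
\begin{align*}
J_T(t)&=\sum_i\frac{k_i-1}{F_T}\,G_{R\wedge(Tt-s_i)^+}\varphi(x_i),\\
A_T(t)&=\frac V{F_T}\sum_{k-1>F_T/R}(k-1)\pi(k)\int_0^R\!\!\int_0^{(Tt-z)^+}\la N_s,\one_{B_R}\cT_z\varphi\ra\,ds\,dz .
\end{align*}
The factor in front of the double integral is at most $C(R)/(HT)$. We have shown that
\begin{equation}\label{approx}
\lim_{R\to\infty}\limsup_{T\to\infty}E\|Y_T-(J_T-A_T)\|=0 .
\end{equation}
Moreover, directly from the definitions,
\begin{equation}\label{comp}
|\omega_1(Y_T,\delta)-\omega_1(J_T,\delta)|\le2\|Y_T-(J_T-A_T)\|+2\omega(A_T,\delta).
\end{equation}

Since $F_T=o(HT)$, (K3) implies that $(HT)^{-1}\la O(Tt),\psi\ra\to t\lambda(\psi)$ in probability for $\psi\in\cS$. By approximation from above and below, this holds for the indicator of any ball. By monotonicity it holds uniformly in $t\le1$. There are two consequences. The first is
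\begin{equation}\label{A}
\omega(A_T,\delta)\le C(R)\delta+o_P(1),
\end{equation}
where $o_P(1)$ tends to zero in probability. For the second, count the events with $s\le Tt$, $x$ in a ball $B$, and $k-1>yF_T$. This counting process has a continuous compensator, which converges uniformly in probability to $VC_\beta y^{-1-\beta}\lambda(B)\,t$. A simple counting process with continuous compensator is a standard Poisson process run with the compensator as its clock. So the times $s/T$ of these events converge in law to a homogeneous Poisson process. In particular, for fixed $R$,
\begin{equation}\label{gap}
\lim_{\delta\to0}\limsup_{T\to\infty}P\big(|s_i-s_j|\le2\delta T\text{ for some }i\ne j\big)=0 .
\end{equation}

Suppose that \eqref{sign} holds. The $i$th term of $J_T$ is then monotone, and it varies only for $t\in[s_i/T,(s_i+R)/T]$. Let $R/T<\delta$. Outside the event in \eqref{gap}, at most one term varies on any interval of length $\delta$, so $\omega_1(J_T,\delta)=0$. Now \eqref{approx}--\eqref{gap} give \eqref{M1}.

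Suppose that \eqref{sign} fails at $x_0$, so that $z\mapsto G_z\varphi(x_0)$ is not monotone. By continuity there are $0\le z_1<z_2<z_3$, a ball $B$ about $x_0$, and $\epsilon>0$ such that
\[
{\rm dist}\big(G_{z_2}\varphi(x),[G_{z_1}\varphi(x),G_{z_3}\varphi(x)]\big)\ge\epsilon\qquad\text{for all }x\in B .
\]
The probability that there is an event with $s\le T/2$, $x\in B$ and $k-1>F_T$ tends to a number $P_0>0$, which does not depend on $R$. By \eqref{approx} we can fix $R>z_3\vee1$ such that $B\subset B_R$ and
\[
\limsup_{T\to\infty}P\big(\|Y_T-(J_T-A_T)\|>\epsilon/8\big)<P_0/2 .
\]
By \eqref{gap}, with probability tending to one no two large events are within time $2R$ of each other. If an event of the above kind then occurs at time $s$, the three times $(s+z_j)/T$ show that $\omega_1(J_T,R/T)\ge\epsilon$. By \eqref{comp} and \eqref{A},
\[
\liminf_{T\to\infty}P\big(\omega_1(Y_T,R/T)\ge\epsilon/2\big)\ge P_0/2 .
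\]
So \eqref{M1} fails.

For the $S$ topology, let $n_\epsilon(Y)$ be the largest number of nonoverlapping intervals over which $Y$ has an increment larger than $\epsilon$ in absolute value. By \cite[Section 3]{Ja} (see also \cite{BJL}), convergence of finite-dimensional distributions implies $S$-convergence if $\|Y_T\|$ and each $n_\epsilon(Y_T)$ form tight families. Let $\Sigma_T$ be the total variation of $J_T-A_T$. The formulas for $J_T$ and $A_T$ give $E\Sigma_T\le C(R)$. On the event $\|Y_T-(J_T-A_T)\|\le\epsilon/4$ we have $n_\epsilon(Y_T)\le2\Sigma_T/\epsilon$ and $\|Y_T\|\le\Sigma_T+\epsilon$. By \eqref{approx}, both families are tight. \bx

\pf{Proof of Theorem \ref{Text}.}
Fix a strictly positive $\varphi\in\cS$. Let $U$ be either the function \eqref{U} with $L=F=1$, or the function in \eqref{super}. In both cases Lemma \ref{weight} applies. If $\gamma<d$, that lemma and H\"older's inequality give
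\begin{equation}\label{fin}
\la\mu_\gamma,U_\infty\ra\le C\Big(\int[x]^{-(m+(1+\beta)\gamma)/\beta}dx\Big)^{\beta/(1+\beta)}<\infty .
\end{equation}
If $\gamma\ge d$, the same conclusion follows from $\mu_\gamma\le2\mu_{\gamma'}$, with $\gamma'<d$ close to $d$.

(a) We may assume that $B$ is an open ball. With a fixed positive probability, a particle lives for one unit of time and stays within distance one of its starting point. Hence $\inf_{\overline B}U_\infty>0$. Apply the strong Markov property at the first time a family has a particle in $B$. This gives
\[
U_\infty(x)\ge P(\text{the family of $x$ ever visits }B)\,\inf_{\overline B}U_\infty .
\]
By \eqref{fin}, the number of families that ever visit $B$ is Poisson with finite mean. Each of these families dies out in finite time.

(b) Let $U^\theta$ correspond to $\theta\varphi$. The superprocess started from $\delta_x$ dies out almost surely, so $U^\theta_\infty(x)\downarrow0$ as $\theta\downarrow0$. By \eqref{fin} and dominated convergence,
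\[
P\Big(\int_0^\infty\la Y_t,\varphi\ra\,dt<\infty\Big)=\lim_{\theta\downarrow0}e^{-\la\mu_\gamma,U^\theta_\infty\ra}=1 .
\]
Since $\inf_B\varphi>0$, the assertion follows. \bx

\end{document}
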